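\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\KK{{\mathbb K}}
\def\Zset{{\mathbb Z}}
\def\Nset{{\mathbb N}}
\def\Qset{{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\TT{{\mathcal T}}
\def\KKK{{\mathcal K}}
\def\qq{{\mathfrak q}}
\def\pp{{\mathfrak p}}
\def\ep{\epsilon}
\def\be{\beta}
\def\ga{\gamma}
\def\om{\omega}
\def\La{\Lambda}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\LND}{LND}
\DeclareMathOperator{\MD}{MD}

\begin{document}
\title[Quantized Weyl algebras for arbitrary parameters]
{Automorphisms and isomorphisms of quantized Weyl algebras for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

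\begin{abstract}
We determine, for all deformation parameters different from $1$, which quantized Weyl algebras and tensor products of them have only affine automorphisms. For these algebras we solve the automorphism and isomorphism problems and prove strong cancellation. We compute the discriminant of every PI quantized Weyl algebra over its full center, with no freeness assumption. We also extend the isomorphism classification of Goodearl--Hartwig and Levitt--Yakimov to algebras with non-affine automorphisms, in particular to all algebras whose deformation parameters differ from $\pm 1$. Finally, we show that this classification fails in general, in every rank $n\ge 3$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Quantized Weyl algebras}
Let $T$ be an integral domain, let $E=(\ep_1,\ldots,\ep_n)\in (T^\times)^n$, and let $B=(\be_{jk})\in M_n(T^\times)$ satisfy $\be_{jk}\be_{kj}=\be_{jj}=1$. The quantized Weyl algebra $A_n^{E,B}(T)$ has generators $x_1,y_1,\ldots,x_n,y_n$ and relations
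\begin{equation}\label{rel}
\begin{gathered}
y_jy_k=\be_{jk}y_ky_j,\qquad x_jx_k=\ep_j\be_{jk}x_kx_j \qquad (j<k),\\
x_jy_k=\be_{kj}y_kx_j,\qquad x_ky_j=\ep_j\be_{jk}y_jx_k \qquad (j<k),\\
x_jy_j-\ep_jy_jx_j=z_{j-1},\quad\text{where}\quad z_j:=1+\sum_{i\le j}(\ep_i-1)y_ix_i .
\end{gathered}
\end{equation}
\emph{Our only standing assumption is that $\ep_j\neq 1$ for all $j$.} We write $d_j$ for the order of $\ep_j$, with $d_j=0$ if the order is infinite. Thus $d_j\mid a$ means $\ep_j^a=1$.

For $\tau\in\{\pm1\}^n$ define new parameters $(E^\tau,B^\tau)=(E',B')$ by
\begin{equation}\label{flip}
\ep'_j=\ep_j^{\tau_j},\qquad
\be'_{jk}=\begin{cases}\be_{jk}^{\tau_j},&\tau_k=1,\\ (\ep_j\be_{jk})^{-\tau_j},&\tau_k=-1\end{cases}\qquad (j<k).
\end{equation}
There are isomorphisms $A_n^{E,B}(T)\to A_n^{E^\tau,B^\tau}(T)$ given by
\begin{equation}\label{std}
(x_j,y_j)\mapsto\begin{cases}(\mu_jx_j,\nu_jy_j),&\tau_j=1,\\ (\mu_jy_j,\nu_jx_j),&\tau_j=-1,\end{cases}
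\qquad \mu_j\nu_j=\tau_j\prod_{k\le j,\ \tau_k=-1}\ep_k^{-1},
\end{equation}
with $\mu_j,\nu_j\in T^\times$. We call them \emph{standard}. An isomorphism of tensor products of quantized Weyl algebras is standard if it permutes the factors and is standard on each of them.

The automorphism and isomorphism problems have been solved for two families. Rigal \cite{R} found the automorphisms for generic parameters. Goodearl and Hartwig \cite{GH} proved that \eqref{flip} describes the isomorphism classes when no $\ep_j$ is a root of unity. At roots of unity, Levitt and Yakimov \cite{LY} treated the algebras that are free over their centers, which are those with
\begin{equation}\label{free}
d_1\mid d_2\mid\cdots\mid d_n\quad\text{and}\quad \be_{jk}^{d_j}=1\ \text{ for all } j,k .
\end{equation}
Extending the rank one results of \cite{CYZ}, they computed the discriminants of these algebras. They deduced that all isomorphisms between tensor products of such algebras are standard, and that the tensor products are strongly cancellative. Later work concerns homogenizations \cite{Ga}, PI degrees and Azumaya loci \cite{BY,BM,Be}, and the symmetric variant of \eqref{rel} \cite{AM}. To our knowledge, the automorphism and isomorphism problems for \eqref{rel} have remained open outside the two families.

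\subsection{Results}
For $a\in\Zset^n$ and $b\in\Nset^n$ put $z^b:=\prod_j z_j^{b_j}$ and $u^a:=u_1\cdots u_n$, where $u_j=y_j^{a_j}$ if $a_j\geq0$ and $u_j=x_j^{-a_j}$ otherwise. We call $w=z^bu^a$ a \emph{monomial}. If $d_i\mid a_i$ for all $i$, then $w$ is normal, and $wy_k=\wt_k(w)y_kw$ with
\begin{equation}\label{wt}
\wt_k(w)=\ep_k^{\sum_{i\ge k}(b_i+\max(-a_i,0))}\prod_i\be_{ik}^{a_i}.
\end{equation}
Such a $w$ is a \emph{shear monomial} for the index $j$ if
\[
b_j=0,\qquad a_j\ne0,\qquad a_{j+1}\neq0\ \ (\text{if } j<n),\qquad \wt_k(w)=\wt_k(z_j)\ \text{ for all }k.
\]
The existence of a shear monomial is an arithmetic condition on $(E,B)$. Our first theorem shows that it is the only obstruction to the conclusions of \cite[Theorem C]{LY}. An automorphism is \emph{affine} if it preserves the span of $1$ and the generators. Rigidity and cancellation are recalled in \S\ref{3.1}.
\medskip

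\noindent\textbf{Theorem A.} \emph{Let $A$ be a tensor product of finitely many quantized Weyl algebras over an integral domain $T$. The following are equivalent:
\begin{enumerate}
\item[(a)] No factor of $A$ has a shear monomial.
\item[(b)] Every automorphism of $A$ is standard.
\item[(c)] Every automorphism of $A$ is affine.
\item[(d)] The algebra $A$ is $\LND^H$-rigid.
\item[(e)] The algebra $A$ is strongly $\LND^H$-rigid.
\end{enumerate}
If they hold, then every isomorphism from $A$ onto a tensor product of quantized Weyl algebras is standard, and $A$ is strongly cancellative.}
\medskip

Condition (a) holds if no $\ep_j$ is a root of unity, and by Theorem B it holds under \eqref{free}. It can fail already for $n=2$ and $\be_{12}=1$. For instance, if $\ep_1=-1$ and $d_2=3$, then $z_2^3y_1^2y_2^3$ is a shear monomial for $j=1$.

Now let all parameters be roots of unity in a field $\KK$, and let $Z$ be the center of $A=A_n^{E,B}(\KK)$. Consider the lattice
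\[
\La:=\Big\{(a,b)\in\Zset^{2n}\ \Big|\ d_k\mid a_k\ \text{ and }\ \ep_k^{b_k+\cdots+b_n}\prod_i\be_{ik}^{a_i}=1\ \text{ for all }k\Big\}.
\]
Its index is the rank $r^2$ of $A$ over $Z$, where $r$ is the PI degree. Let $e_j\geq 1$ generate the group of $b_j$-coordinates of $\La$. The modified discriminant ideal $\MD(A)$ of \cite{CPWZ} is generated by the $r^2\times r^2$ determinants $\det[\tr(f_ig_k)]$ with $f_i,g_k\in A$, where $\tr$ is the regular trace over the fraction field of $Z$.
\medskip

\noindent\textbf{Theorem B.} \emph{Assume that all $\ep_j$ and $\be_{jk}$ are roots of unity in $\KK$.
\begin{enumerate}
\item[(i)] The ring $Z$ is normal, and the reflexive hull of $\MD(A)$ is generated by
\[
\Delta:=z_1^{r^2(e_1-1)}\cdots z_n^{r^2(e_n-1)}.
\]
\item[(ii)] A shear monomial for $j$ exists if and only if $e_j=1$. Hence $A$ satisfies the conditions of Theorem A if and only if every $z_j$ divides $\Delta$.
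\item[(iii)] If $\be_{jk}^{d_j}=1$ for all $j,k$, then $r=d_1\cdots d_n$, $e_n=d_n$, and $e_j=\gcd(d_j,d_{j+1})$ for $j<n$.
\end{enumerate}}
\medskip

Thus $\Delta$ is the reflexive hull discriminant of $A$ in the sense of \cite{CGWZ}. Under \eqref{free} we have $e_j=d_j$, which recovers \cite[Theorem B (ii)]{LY} over a field.

When a shear monomial exists, isomorphisms need not be standard. One may still ask whether \eqref{flip} describes the isomorphism \emph{classes} for all parameters. It does so in a wide range, but not always.
\medskip

\noindent\textbf{Theorem C.} \emph{Let $\KK$ be a field.
\begin{enumerate}
\item[(i)] Two tensor products of quantized Weyl algebras over $\KK$ are isomorphic if and only if their factors are isomorphic up to a permutation.
\item[(ii)] If $A_n^{E,B}(\KK)\cong A_{n'}^{E',B'}(\KK)$, then $n=n'$. After changing $(E',B')$ by \eqref{flip}, we have $E'=E$, $\be'_{1k}=\be_{1k}$ for all $k$, and
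\[
\be'_{jk}\be_{jk}^{-1}\in\langle\be_{1j}^{d_1},\be_{1k}^{d_1}\rangle\quad\text{for }1<j<k.
\]
\item[(iii)] Assume that one of the following holds:
\begin{enumerate}
\item[(1)] $n\le2$;
\item[(2)] $\be_{1k}^{d_1}=1$ for all $k$ (for instance, $\ep_1$ is not a root of unity);
\item[(3)] $n\geq 3$ and $\ep_2,\ep_3,\ep_n\neq-1$.
\end{enumerate}
Then $A_n^{E,B}(\KK)\cong A_n^{E',B'}(\KK)$ if and only if $(E',B')=(E^\tau,B^\tau)$ for some $\tau$.
\item[(iv)] Let $\KK$ be algebraically closed, and let $n\ge3$, $d_1\ge3$ and $\ep_n=-1$. There exist $B$ and $B'$ such that $A_n^{E,B}(\KK)\cong A_n^{E,B'}(\KK)$, although $(E,B')\neq(E^\tau,B^\tau)$ for all $\tau$. If all $\ep_j$ are roots of unity, these algebras can be chosen to be PI.
\end{enumerate}}
\medskip

Part (iii) also holds over any integral domain, as one sees by passing to the fraction field. Part (iv) shows that the condition $\ep_n\neq-1$ cannot be removed from (3). We do not know whether the conditions on $\ep_2$ and $\ep_3$ can be. Theorems A and C leave the isomorphism class of $A_n^{E,B}(\KK)$ undetermined only when a shear monomial exists and (1)--(3) all fail; part (ii) still applies in that case. When a shear monomial exists, we neither compute the automorphism group nor decide cancellation.

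The proof of Theorem A does not use discriminants. It adapts to all characteristics the extreme component argument by which Arzhantsev and Gaifullin \cite{AG} showed that a rigid affine variety has a unique maximal torus of automorphisms. Shears are analogs of the triangular automorphisms of skew polynomial algebras \cite{AC,CPWZ}, and the counterpart of Theorem B (ii) for those algebras is \cite[Theorem 0.7]{BZ}. For Theorem C we characterize certain prime ideals $P$ intrinsically and study the bimodules $P/P^2$. Related linearizations appear in \cite{BZ0,BN}. The ambiguity that remains is removed by a $K$-theoretic argument modeled on the homotopy classification of lens spaces.

\section{Normal elements and standard isomorphisms}
This section collects the elementary structure of the algebras. Unless stated otherwise, we work over a field $\KK$, and $A$, $A'$ are tensor products of quantized Weyl algebras. The generators of both are denoted by the same letters.

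\subsection{Monomials and localizations}
Number the pairs of generators of $A$ consecutively by $1,\ldots,n$, so that the factors correspond to \emph{blocks} of indices. Write $j^-$ and $j^+$ for the predecessor and successor of $j$ in its block. If $j$ is the first index of its block, we call it \emph{initial} and put $z_{j^-}:=1$. Conditions on a nonexistent $j^+$ are void. We have
\begin{equation}\label{zz}
x_jy_j-y_jx_j=z_j,\qquad x_jy_j-\ep_jy_jx_j=z_{j^-}.
\end{equation}
The $z_j$ commute with each other. If $k\le j$ lie in the same block, then $z_jy_k=\ep_ky_kz_j$ and $z_jx_k=\ep_k^{-1}x_kz_j$. Otherwise $z_j$ commutes with $x_k$ and $y_k$.

Grade $A$ by $\Zset^n$, with $y_j$ in the degree of the $j$-th basis vector and $\deg x_j=-\deg y_j$. Let $\deg_k$ be the $k$-th coordinate of the degree. The torus $H:=(\KK^\times)^n$ acts by $y_j\mapsto h_jy_j$, $x_j\mapsto h_j^{-1}x_j$. We also filter $A$ by giving $x_j$ and $y_j$ filtration degree $n+j$. Then $\gr A$ is a skew polynomial algebra, so $A$ is a noetherian domain of GK-dimension $2n$ whose units are scalars. The next lemma is well known in substance, cf.\ \cite{J,LY}.

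\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] The monomials form a basis of $A$. In particular, the component of degree $a$ is $A_a=\KK[z_1,\ldots,z_n]u^a$.
\item[(ii)] Up to a nonzero scalar, $u^au^{a'}=\pi u^{a+a'}$, where $\pi$ is a product of forms $\lambda z_k-z_{k^-}$ with $\lambda\in\KK^\times$. The number of forms with index $k$ is $\min(|a_k|,|a_k'|)$ if $a_ka'_k<0$, and zero otherwise.
\item[(iii)] None of $x_j$, $y_j$, $z_j$ is a product of two nonunits.
\item[(iv)] Choose $v_j\in\{x_j,y_j\}$ for each $j$. These elements generate an Ore set, and the localization $A_v$ is the skew polynomial algebra in $z_1,\ldots,z_n$ over the quantum torus in $v_1,\ldots,v_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $\gr z_j=(\ep_j-1)\gr y_j\gr x_j$. For (ii), solve \eqref{zz} for $x_ky_k$ and $y_kx_k$. A product of two nonunits has filtration degree greater than $2n$, which gives (iii) for $x_j$ and $y_j$. Factors of $z_j$ are homogeneous, and by (ii) they have degree $0$. This gives (iii) for $z_j$. Finally, the $v_j$ and $z_j$ generate a skew polynomial algebra. By (ii), every element of $A$ is moved into it by left or right multiplication with a high power of $v_1\cdots v_n$. This proves (iv).
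\end{proof}

\subsection{Normal elements}
Let $R:=A[t_1,\ldots,t_l]$ with $l\geq0$ and $\deg t_i=0$. The \emph{weight} of a nonzero normal element $f\in R$ is the automorphism $\wt(f)$ defined by $fg=\wt(f)(g)f$. Since $[x_j,y_j^m]=(1+\ep_j+\cdots+\ep_j^{m-1})y_j^{m-1}z_j$, and similarly for powers of $x_j$, the monomials with $d_i\mid a_i$ for all $i$ are normal. Their weights lie in $H$ and are given blockwise by \eqref{wt}. We define shear monomials of $A$ as before, with $j^+$ in place of $j+1$. Then $A$ has one if and only if one of its factors does.

\begin{lemma}\label{normal}
Let $f\in R$ be nonzero and normal. Then $\wt(f)\in H$, and $f$ is a $\KK[t_1,\ldots,t_l]$-linear combination of monomials which satisfy $d_i\mid a_i$ for all $i$ and have weight $\wt(f)$.
\end{lemma}
\begin{proof}
Put $\sigma=\wt(f)$ and order $\Zset^n$ lexicographically. Comparing the highest and the lowest components in $fy_j=\sigma(y_j)f$ shows that $\sigma(y_j)$ is homogeneous of the same degree as $y_j$. Hence $\sigma(y_j)\in Ry_j$. Filtration degrees, with each $t_i$ in filtration degree $1$, now give $\sigma(y_j)\in\KK^\times y_j$. Likewise $\sigma(x_j)\in\KK^\times x_j$. Induction on $j$ in \eqref{zz} shows that $\sigma\in H$. So $f$ commutes with all $z_j$, which forces $d_i\mid a_i$ in each of its monomials. The equations $fy_k=\sigma(y_k)f$ then determine the weights of these monomials.
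\end{proof}

\subsection{Standard isomorphisms}
\begin{lemma}\label{stdlem}
An isomorphism $\phi\colon A\to A'$ that sends each generator to a scalar multiple of a generator is standard.
\end{lemma}
\begin{proof}
The pairs $\{x_j,y_j\}$ are the only pairs of generators that do not commute up to a scalar. So $\phi$ permutes them by some $\sigma$, and $\phi(z_j)\in\KK^\times z_{\sigma(j)}$. By \eqref{zz}, $\phi(z_{j^-})$ is a linear combination of $z_{\sigma(j)}$ and $z_{\sigma(j)^-}$. Hence $\sigma$ preserves initial indices and predecessors. On each block, \eqref{zz} now gives the formulas for $\ep_j'$ and $\mu_j\nu_j$ in \eqref{flip} and \eqref{std}. The relations $y_jy_k=\be_{jk}y_ky_j$ give the formula for $\be'_{jk}$.
\end{proof}

\section{Rigidity of quantized Weyl algebras}
In this section we prove Theorem A.

\subsection{Higher derivations and shears}\label{3.1}
For a $T$-algebra $R$, the locally nilpotent higher derivations of $R$ correspond to the $T[s]$-automorphisms of $R[s]$ that reduce to the identity modulo $s$ \cite[Lemma 2.2]{BZ}. We denote the set of these automorphisms by $\LND^H(R)$.

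The algebra $A$ is \emph{$\LND^H$-rigid} if $\LND^H(A)$ is trivial. It is \emph{strongly $\LND^H$-rigid} if, for all $l\geq 1$, the common fixed ring of $\LND^H(A[t_1,\ldots,t_l])$ is $A$. Because of the translations $t_i\mapsto t_i+s$, this just says that $A$ is fixed. The algebra $A$ is \emph{strongly cancellative} if $A[t_1,\ldots,t_l]\cong C[t_1,\ldots,t_l]$ implies $A\cong C$. A finitely generated domain of finite GK-dimension which is strongly $\LND^H$-rigid is strongly cancellative \cite[Theorem 3.3]{BZ}.

\begin{proposition}\label{shear}
If $A$ is defined over an integral domain $T$ and has a shear monomial, then $\LND^H(A)$ is nontrivial and $A$ has a non-affine automorphism.
\end{proposition}
\begin{proof}
Let $w=z^bu^a$ be a shear monomial for $j$. Put $v_k=y_k$ if $a_k\ge0$ and $v_k=x_k$ otherwise. Then $w$ is a monomial in the generators of $A_v$ other than $z_j$, and it has the same commutation relations with them as $z_j$. Let $c=(\ep_j-1)(\ep_{j^+}-1)$, omitting the second factor if there is no $j^+$. Over the fraction field of $T$, the assignment
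\[
z_j\mapsto z_j+scw,\qquad z_k\mapsto z_k\ \ (k\neq j),\qquad v_k\mapsto v_k
\]
defines an automorphism of $A_v[s]$. Its inverse is obtained by changing the sign of $s$.

The remaining generator with index $k$ is $(\ep_k-1)^{-1}y_k^{-1}(z_k-z_{k^-})$ or $(\ep_k-1)^{-1}(z_k-z_{k^-})x_k^{-1}$. It is fixed unless $k\in\{j,j^+\}$. In that case it changes by a nonzero $T$-multiple of $sv_k^{-1}w$, which lies in $A[s]$ because $a_k\neq0$. We obtain a nontrivial element of $\LND^H(A)$.

Since $|a_j|\ge2$, the element $v_j^{-1}w$ can be affine only if $w=v_j^2$. This is excluded by $\wt_j(w)=\ep_j\neq1$. So the specialization at $s=1$ is not affine.
\end{proof}

\subsection{Homogeneous higher derivations}
Return to a field $\KK$ and to $R=A[t_1,\ldots,t_l]$. A \emph{substitute} for $z_j$ is a normal monomial with $b_j=0$ and weight $\wt(z_j)$. Thus a shear monomial is a substitute with $a_j\neq0$ and $a_{j^+}\neq0$. We say that $\psi\in\LND^H(R)$ has \emph{slope} $\om\in\Qset^n$ if it preserves the grading of $R[s]$ in which $\deg s=-\om$. When we say that $\psi$ preserves $\deg_k$, we take $\deg_ks=0$.

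\begin{lemma}\label{hom}
Let $\psi\in\LND^H(R)$.
\begin{enumerate}
\item[(i)] If $\psi$ preserves $\deg_k$, then it fixes $z_k$ and $z_{k^-}$.
\item[(ii)] If $\psi(z_j)\ne z_j$, then a substitute for $z_j$ occurs in $\psi(z_j)$ or $\psi^{-1}(z_j)$, multiplied by a positive power of $s$.
\item[(iii)] If $\psi$ fixes all $z_j$, then it fixes $A$.
\item[(iv)] If $\psi$ has a slope and $A$ has no shear monomial, then $\psi$ fixes $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $0\ne f\in R$, $\psi(f)=gf$ and $\psi^{-1}(f)=g'f$. Then $\psi(g')g=1$. So $g$ is a scalar, and reduction modulo $s$ gives $\psi(f)=f$.

In (i) this remark applies to $y_k$ and $x_k$ by Lemma \ref{basic} (i), and we conclude by \eqref{zz}.

For (ii), the elements $\psi^{\pm1}(z_j)$ are normal in $R[s]$. By Lemma \ref{normal} their weights lie in $H$, and reduction modulo $s$ shows that these weights equal $\wt(z_j)$. If all their monomials had $b_j>0$, the remark would give $\psi(z_j)=z_j$. A monomial with $b_j=0$ is a substitute by Lemma \ref{normal}, and it does not occur modulo $s$.

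In (iii), $\psi(y_j)\psi(x_j)=y_jx_j$. So both factors have degree $0$ in $s$, and hence they equal $y_j$ and $x_j$.

In (iv), let $\om$ be the slope and suppose that $\psi(z_j)\neq z_j$. By (i), $\om_j\neq0$ and $\om_{j^+}\neq0$. By (ii), there is a substitute of degree $i\om$ with $i\ge1$. It is a shear monomial, which is a contradiction. Now apply (iii).
\end{proof}

\begin{lemma}\label{degen}
Let $\psi$ be a $\KK[[s]]$-automorphism of $R[[s]]$ that reduces to the identity modulo $s$. Assume that only finitely many degrees occur in the coefficients of $\psi^{\pm1}(g)$, as $g$ runs over the generators of $R$. If $\psi$ does not preserve $\deg_k$, then $\LND^H(R)$ has a nontrivial element with a slope $\om$ such that $\om_k\neq0$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of $\om'\in\Qset^n$ with the following property: for some generator $g$ and some $i\ge1$, the coefficient of $s^i$ in $\psi(g)$ or $\psi^{-1}(g)$ has a nonzero component of degree $\deg g+i\om'$. This set is bounded, and it can accumulate only at $0$. It contains a point with nonzero $k$-th coordinate. Choose a Euclidean inner product in which the $k$-th coordinate is weighted so heavily that a longest element $\om$ of $\Omega$ has $\om_k\neq0$. Then $\langle\om'-\om,\om\rangle<0$ for all $\om'\in\Omega\setminus\{\om\}$.

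Put $\deg s=-\om$. Each homogeneous term of $\psi^{\pm1}(g)$ either has degree $\deg g$, or has a degree whose inner product with $\om$ is smaller than that of $\deg g$. There are finitely many terms of the first kind, because $\om\ne0$. By multiplicativity, the same holds for every homogeneous $f\in R[s]$ in place of $g$.

Let $\psi_\pm(f)\in R[s]$ be the sum of the terms of $\psi^{\pm1}(f)$ of degree $\deg f$. Taking the terms of top degree in the identities $\psi^{\pm1}(ff')=\psi^{\pm1}(f)\psi^{\pm1}(f')$ and $\psi^{\mp1}\psi^{\pm1}(f)=f$, we see that $\psi_+$ and $\psi_-$ are mutually inverse elements of $\LND^H(R)$ of slope $\om$. They are nontrivial because $\om\in\Omega$.
\end{proof}

\subsection{Proof of Theorem A}
The implications (b) $\Rightarrow$ (c) and (e) $\Rightarrow$ (d) are clear. Proposition \ref{shear} gives (c) $\Rightarrow$ (a) and (d) $\Rightarrow$ (a). Assume (a). It remains to prove that every isomorphism $\phi\colon A\to A'$ is standard, and that (e) holds. Cancellation then follows from \S\ref{3.1}. Both assertions descend from the fraction field of $T$, so let $T=\KK$.

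(I) Fix an index $k$ of $A'$. Let $\theta$ be the automorphism of $A'[(1+s)^{\pm1}]$ that multiplies a homogeneous $f\in A'$ by $(1+s)^{\deg_kf}$. Then $\psi:=\phi^{-1}\theta\phi$ extends to $A[[s]]$ and satisfies the finiteness assumption of Lemma \ref{degen}. By that lemma and Lemma \ref{hom} (iv), $\psi$ preserves the $\Zset^n$-grading.

Hence $\psi^{\pm1}(y_j)\in A[(1+s)^{\pm1}]y_j$. As in the proof of Lemma \ref{hom}, $\psi(y_j)=gy_j$ for a unit $g$. Such a unit lies in $\KK[(1+s)^{\pm1}]$. So $\phi(y_j)$ is an eigenvector of $\theta$. Since $k$ was arbitrary, $\phi(y_j)$ is homogeneous, and the same holds for $\phi(x_j)$. Induction on $j$ in \eqref{zz} shows that their degrees are opposite.

It follows that $\phi(A_a)\subseteq A'_{\lambda(a)}$ for a surjective homomorphism $\lambda$ between the grading groups. These groups have the same rank, by GK-dimension. So $\lambda$ is bijective and $\phi(A_a)=A'_{\lambda(a)}$. The image of a generator of degree $a$ therefore generates $A'_{\lambda(a)}$ over $A'_0$, and so it lies in $\KK^\times u^{\lambda(a)}$. By Lemma \ref{basic} (iii), it is a multiple of a generator. Lemma \ref{stdlem} shows that $\phi$ is standard.

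(II) Let $\psi\in\LND^H(R)$. Let $F$ be the set of indices $k$ such that $a_k=0$ for all central monomials of $A$. We claim that $\psi$ preserves $\deg_k$ for $k\in F$. If not, Lemma \ref{degen} gives a nontrivial $\psi_+$ of slope $\om$ with $\om_k\ne0$. It fixes $A$ by Lemma \ref{hom} (iv). The coefficient of $s^p$ in $\psi_+(t_i)$ is central of degree $p\om$, so it vanishes for $p\geq1$. Thus $\psi_+$ is trivial. This contradiction proves the claim.

Suppose that $\psi(z_j)\ne z_j$. By Lemma \ref{hom} (i) and (ii), neither $j$ nor $j^+$ lies in $F$, and there is a substitute $w$ for $z_j$, say of degree $a$. Suppose that $a_k=0$ for some $k\in\{j,j^+\}$. Choose a central monomial $c=z_j^pc'$ with $\deg_kc\neq0$, where the monomial $c'$ does not involve $z_j$. The element $w(w^pc')^N$ is normal of weight $\wt(z_j)$. By Lemma \ref{basic} (ii), it is not divisible by $z_j$. So it contains a substitute of degree
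\[
a+N(pa+\deg c).
\]
For $N=1,2$ the $k$-th coordinate of this vector is nonzero. Any given nonzero coordinate of $a$ remains nonzero for at least one of these two values. After at most two such steps we obtain a shear monomial, contrary to (a). Hence $\psi$ fixes all $z_j$, and (e) follows from Lemma \ref{hom} (iii). \qed

\section{Discriminants over the full center}
In this section $A=A_n^{E,B}(\KK)$, and all parameters are roots of unity. We prove Theorem B by covering the spectrum of $Z$, in codimension one, with the localizations of Lemma \ref{basic} (iv). For $v_j=x_j$ and $v_j=y_j$ they were also used in \cite[\S5]{LY}.

\subsection{Proof of Theorem B (i)}
Let $D$ be the least common multiple of the orders of the parameters. It is invertible in $\KK$. The algebra $A$ is free of finite rank over the central polynomial algebra $Z_0:=\KK[x_j^D,y_j^D,\ 1\le j\le n]$, and $A_v=A[s_v^{-1}]$ for $s_v:=\prod_jv_j^D$.

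No height one prime of $Z_0$ contains all the $s_v$. Hence $A=\bigcap_vA_v$ and $Z=\bigcap_vZ_v$, where $Z_v:=Z[s_v^{-1}]$ is the center of $A_v$. By going down, each height one prime of $Z$ survives in some $Z_v$.

Let $\La_v\supseteq D\Zset^{2n}$ be the lattice of exponents $(a,b)$ of the central Laurent monomials $v^az^b$. For $v=(y_1,\ldots,y_n)$ it is $\La$. Its index is the rank $r^2$ of $A$ over $Z$, which is therefore invertible in $\KK$. The ring $Z_v$ is spanned by the central monomials with $b\in\Nset^n$. It is a normal semigroup ring, so $Z$ is normal. If $d_i\mid c$, then \eqref{wt} gives
\begin{equation}\label{swap}
\wt(x_i^c)=\wt(y_i^{-c}z_i^c)=\wt(y_i^{-c}z_{i-1}^c).
\end{equation}
One of the last two monomials does not involve $z_j$. So the $b_j$-coordinates of $\La_v$ form the group $e_j\Zset$ for every $v$.

The trace of a monomial of $A_v$ is $r^2$ times that monomial if it is central, and $0$ otherwise. In particular $\tr(A)\subseteq Z$. By multilinearity, $\MD(A)Z_v$ is generated by the determinants formed from two families of $r^2$ monomials of $A_v$. Such a determinant vanishes unless each family represents all cosets of $\La_v$. In that case it is a nonzero scalar times the product of all $2r^2$ monomials.

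The map $\Zset^{2n}/\La_v\to\Zset/e_j\Zset$ induced by $b_j$ has fibers of size $r^2/e_j$. In a coset lying over $c\in\{0,\ldots,e_j-1\}$, the smallest exponent of $z_j$ in a monomial of $A_v$ is $c$. So the smallest exponent of $z_j$ in a nonzero determinant is
\[
2\cdot\frac{r^2}{e_j}\cdot\frac{e_j(e_j-1)}2=r^2(e_j-1).
\]
The element $\Delta$ is central, since $r^2\Zset^{2n}\subseteq\La$. Thus $\MD(A)Z_v=\Delta\mathfrak a$ for a monomial ideal $\mathfrak a$ of $Z_v$ which contains, for each $j$, a monomial not divisible by $z_j$.

A prime of $Z_v$ that contains a monomial contains some $z_j^D$, and hence contains the nonzero prime $z_jA_v\cap Z_v$. So no height one prime contains $\mathfrak a$. Therefore $\MD(A)Z_\pp=\Delta Z_\pp$ for every height one prime $\pp$ of $Z$. This proves (i). \qed

\subsection{Proof of Theorem B (ii) and (iii)}
If $w$ is a shear monomial for $j$, then $z_j^{-1}w$ is central. By \eqref{swap}, $\La$ then has a point with $b_j=-1$, so $e_j=1$. Conversely, let $(a,b)\in\La$ with $b_j=-1$. Adding multiples of $D$, we make all other coordinates positive. Then $z_jz^bu^a$ is a shear monomial for $j$.

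In (iii), the lattice $\La$ is defined by $d_k\mid a_k$ and $d_k\mid b_k+\cdots+b_n$ for all $k$. The values of $r$ and $e_j$ follow. \qed

\section{Ideals preserved by isomorphisms}
When $e_j=1$, the discriminant does not detect $z_j$, and Proposition \ref{shear} shows that the ideal $(z_j)$ is not invariant. Here we find other invariant ideals and prove Theorem C (i). The algebra $A$ is again a tensor product with arbitrary parameters.

\subsection{The ideals $P_I$}
For a set $I$ of non-initial indices, let $P_I$ be the ideal generated by $x_k,y_k$ for $k\in I$. Write $P_k:=P_{\{k\}}$ and $I^-:=\{k^-\mid k\in I\}$. Define the \emph{$I$-order} of $z^bu^a$ to be
\[
\sum_{k\in I}|a_k|+2\sum_{j\in I\cup I^-}b_j .
\]

\begin{lemma}\label{PI}
\begin{enumerate}
\item[(i)] The ideal $P_I^m$ is spanned by the monomials of $I$-order at least $m$. The left $A/P_I$-module $P_I^m/P_I^{m+1}$ is free on the monomials of $I$-order $m$ in $x_k,y_k,z_k,z_{k^-}$, $k\in I$.
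\item[(ii)] If $I$ is an interval in a block, then $A/P_I$ is a domain. It has a nonscalar unit if and only if $I^-$ contains an initial index.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{basic} (ii), the spans in (i) form a multiplicative filtration. By \eqref{zz}, $z_k,z_{k^-}\in P_k^2$. Part (i) follows.

In (ii), the homogeneous components of $A/P_I$ are free of rank one over the polynomial ring in the surviving $z_j$. The forms $\lambda z_j-z_{j^-}$ with $j\notin I$ remain nonzero, so $A/P_I$ is a domain. Its units are homogeneous. By Lemma \ref{basic} (ii), there is a unit of nonzero degree exactly when one of these forms becomes constant. This happens exactly when $j\in I^-$ is initial.
\end{proof}

For a completely prime ideal $P$, let $\rho_m(P)$ be the rank of $P^m/P^{m+1}$ as a left module over the Ore domain $A/P$.

\begin{proposition}\label{sing}
The ideals $P_k$ are precisely the minimal members of the set of completely prime ideals $P$ with $\rho_2(P)>\binom{\rho_1(P)+1}{2}$.
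\end{proposition}
\begin{proof}
Lemma \ref{PI} gives $\rho_1(P_k)=2$ and $\rho_2(P_k)=4$, and the $P_k$ are incomparable. Let $P$ be completely prime and contain no $P_k$. We must show that $\rho_2(P)\le\binom{\rho_1(P)+1}2$.

For every $j$ we can choose $v_j\in\{x_j,y_j\}$ outside $P$. Invert the $v_j$ and those $z_i$ which are not in $P$. Since $A$ is noetherian, this localization commutes with powers of ideals and does not change the ranks. We may thus replace $A$ by a skew polynomial algebra over a quantum torus $\TT$, with variables $z_i\in P$ satisfying $z_if=\sigma_i(f)z_i$ for $f\in\TT$.

Put $\qq:=P\cap\TT$ and $\qq_i:=\qq+\sigma_i(\qq)$. Ideals of a quantum torus are generated by central elements \cite[Chapter II.3]{BG}. Decomposing by degree in the $z_i$, we get
\begin{align*}
P/P^2&=\qq/\qq^2\oplus\bigoplus_i(\TT/\qq_i)z_i,\\
P^2/P^3&=\qq^2/\qq^3\oplus\bigoplus_i(\qq_i/\qq_i^2)z_i\oplus\bigoplus_{i\le i'}(\TT/\qq_{ii'})z_iz_{i'},
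\end{align*}
with $\qq_{ii'}\supseteq\qq_i+\qq_{i'}$. Every summand involving an index with $\qq_i\ne\qq$ is torsion over $\TT/\qq$.

Let $p$ be the rank of $\qq/\qq^2$, and let $q$ be the number of indices with $\qq_i=\qq$. Then $\rho_1(P)=p+q$. Since $\qq$ has central generators, $\qq^2/\qq^3$ has rank at most $\binom{p+1}2$. Hence
\[
\rho_2(P)\le\binom{p+1}2+pq+\binom{q+1}2=\binom{p+q+1}2.\qedhere
\]
\end{proof}

\begin{proposition}\label{match}
An isomorphism $\phi\colon A\to A'$ induces a bijection between the blocks of length at least $2$, which preserves their lengths. It maps the ideal $P_k$ attached to a given position in a block onto the ideal $P'_{k'}$ attached to the same position in the corresponding block.
\end{proposition}
\begin{proof}
By Proposition \ref{sing}, $\phi$ matches the ideals $P_k$ with the ideals $P'_{k'}$. Let $I$ consist of two non-initial indices. By Lemma \ref{PI} (i), the free module $P_I^2/P_I^3$ has rank $11$ if they are neighbors in a block, and rank $12$ otherwise. So the matching preserves adjacency. By Lemma \ref{PI} (ii), it preserves the second index of each block.
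\end{proof}

\subsection{Proof of Theorem C (i)}
Let $\phi\colon A\to A'$ be an isomorphism. Call $j$ \emph{isolated} if its block is $\{j\}$. To such a block attach the ideal $(z_j)$. To every other block attach the sum of its ideals $P_k$. In both cases, the quotient of the corresponding factor is a Laurent polynomial ring in one variable. We claim that $\phi$ matches these ideals. By Proposition \ref{match}, only isolated indices need attention.

The quotient of $A$ by all the $P_k$ is the tensor product of the isolated factors with a commutative ring. If $j$ is isolated, then $z_j$ is not central in this quotient. Hence the normal element $\phi(z_j)$ has $\wt_{j'}(\phi(z_j))\ne1$ for some isolated index $j'$ of $A'$. By Lemma \ref{normal} and \eqref{wt}, $z_{j'}$ divides $\phi(z_j)$. By Lemma \ref{basic} (iii), $\phi(z_j)\in\KK^\times z_{j'}$. The same argument applies to $\phi^{-1}$, and the claim follows.

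Factoring out the ideals of all blocks but one, we get an isomorphism $C\otimes L\cong C'\otimes L'$. Here $C$ and $C'$ are corresponding factors, and $L$ and $L'$ are Laurent polynomial rings. The subalgebras $L$ and $L'$ are the spans of the units, so they correspond to each other. Specializing at a $\KK$-point of $L$ gives $C\cong C'$. The converse is trivial. \qed

\section{Two $K$-theoretic invariants}
From now on $A=A_n^{E,B}(\KK)$ and $A'=A_n^{E',B'}(\KK)$. This section contains two restrictions on the gradings that an isomorphism can preserve.

\subsection{Background}
We use two theorems of Quillen \cite[\S\S5--6]{Q}.
\begin{enumerate}
\item[(K1)] Let $R$ be an $\Nset$-filtered ring such that $F_0R$ is noetherian of finite global dimension and $\gr R$ is a skew polynomial ring over $F_0R$ in finitely many variables. Then $R$ is noetherian of finite global dimension, and $K(F_0R)\to K(R)$ is a homotopy equivalence.
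\item[(K2)] Let $f\in R$ be a normal non-zero-divisor, where $R$ and $R/(f)$ are noetherian of finite global dimension. Localization and d\'evissage give a homotopy fibration $K(R/(f))\to K(R)\to K(R[f^{-1}])$. It is natural for homomorphisms between such rings that preserve $f$.
\end{enumerate}
Let $M$ be a finite abelian group. For an $M$-graded algebra $R$, let $K^M(R)$ be the $K$-theory of finitely generated graded projective modules. The group $M$ acts on it by shifts, and $K_0^M(\KK)=\Zset[M]$. Graded $R$-modules are the modules over the smash product $R\#(\KK M)^*$. Hence (K1) and (K2) hold for $K^M$ when the filtration and the element $f$ are homogeneous.

\subsection{The class of the diagonal bimodule}
\begin{lemma}\label{euler}
Let $\phi\colon A\to A'$ be an isomorphism, and let $h\in H$ and $h'\in H'$ satisfy $\phi h=h'\phi$. If some coordinate of $h$ equals $1$, then so does some coordinate of $h'$.
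\end{lemma}
\begin{proof}
Let $M_0\subseteq\KK^\times$ be the group generated by the coordinates of $h$ and $h'$. The eigenspaces of $h$ and $h'$ define $M_0$-gradings, and $\phi$ preserves them. Let $M$ be a finite quotient of $M_0$. By (K1), the free modules identify $K_0^M(A\otimes A^{\rm op})$ with $\Zset[M]$.

The Koszul bimodule resolution of $\gr A$ lifts to an $M$-graded free resolution of $A$. So the class of the bimodule $A$ is $\prod_j(1-[h_j])(1-[h_j]^{-1})$. It must equal the same expression for $h'$. As $M_0$ is residually finite, this equality holds in $\Zset[M_0]$. Now apply the natural homomorphism $\Zset[M_0]\to\KK$.
\end{proof}

\subsection{Gradings of a quantum $3$-sphere}
Let $S:=A_2^{E,B}(\KK)/(z_2)$, and let $S'$ be another algebra of this form. In $S$, the elements $x_2$ and $y_2$ are normal, and $S/(x_2,y_2)=L:=\KK[y_1^{\pm1}]$.

\begin{lemma}\label{lens}
Let $S$ and $S'$ be graded by a finitely generated abelian group $M$, with homogeneous generators. Let $\chi$ and $\chi'$ be the degrees of $y_2$ in $S$ and in $S'$. Suppose that a graded isomorphism $S\to S'$ preserves the ideal $(x_2,y_2)$ and induces the identity on $L$. Then $\chi'=\chi^{\pm1}$.
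\end{lemma}
\begin{proof}
If $\chi'\neq\chi^{\pm1}$, the same is true in some finite quotient of $M$. So let $M$ be finite. For an $M$-graded algebra $R$, let $\KKK(R)$ be $\pi_0$ of the homotopy fiber of $K^M(\KK)\to K^M(R)$. This is a $\Zset[M]$-module, functorial in $R$.

By (K1), $\KKK(L)$ can be computed from the inclusion $\KK[y_1]\subset L$. By (K2), it is free of rank one. It is generated by the class $\xi_L$ of the $\KK[y_1]$-module $\KK=\KK[y_1]/(y_1)$.

Similarly, $\KKK(S)$ can be computed from the inclusion $\OO\subset S$, where $\OO$ is the quantum plane generated by $y_1$ and $y_2$. The algebra $S/(y_2)$ is a skew polynomial ring in $x_2$ over $L$. The algebra $S[y_2^{-1}]$ is generated by $x_1,y_1,y_2^{\pm1}$, and it satisfies (K1) with $F_0=\KK[y_2^{\pm1}]$. Both algebras have finite global dimension. Hence so does $S$, because its $y_2$-torsion modules and its $S[y_2^{-1}]$-modules have bounded flat dimension. We obtain a map of fibrations
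\[
\begin{array}{ccccc}
K^M(\KK[y_1])&\longrightarrow&K^M(\OO)&\longrightarrow&K^M(\OO[y_2^{-1}])\\
\downarrow&&\downarrow&&\downarrow\\
K^M(S/(y_2))&\longrightarrow&K^M(S)&\longrightarrow&K^M(S[y_2^{-1}]).
\end{array}
\]
The right vertical map is an equivalence by (K1), so the other two vertical maps have the same homotopy fiber. Also $K^M(L)\simeq K^M(S/(y_2))$ by (K1). Therefore $\KKK(S)$ is free of rank one, generated by the class $\xi_S$ of the $\OO$-module $\KK=\OO/(y_1,y_2)$.

The projection $S\to L$ restricts to $\OO\to\KK[y_1]$. The derived base change of $\KK$ along the latter map has two homology modules: $\KK$ in homological degree $0$, and its shift by $\chi$ in homological degree $1$. So $\KKK(S)\to\KKK(L)$ sends $\xi_S$ to $(1-\chi)\xi_L$. The same holds for $S'$ and $\chi'$.

The given isomorphism sends $\xi_S$ to $\eta\xi_{S'}$ for a unit $\eta$ of $\Zset[M]$, and it is compatible with the maps to $\KKK(L)$. Hence $1-\chi=\eta(1-\chi')$. The augmentation of $\eta$ is $\pm1$. Reducing modulo the square of the augmentation ideal $\mathfrak m$, and using $\mathfrak m/\mathfrak m^2\cong M$, we get $\chi'=\chi^{\pm1}$.
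\end{proof}

\section{The isomorphism problem}
In this section we complete the proof of Theorem C.

\subsection{Proof of Theorem C (ii)}\label{7.1}
The ranks agree by GK-dimension. For $n=1$ there is no shear monomial, so Theorem A applies. Let $n\ge2$ and let $\phi\colon A\to A'$ be an isomorphism. By Proposition \ref{match}, $\phi(P_k)=P'_k$ for $2\le k\le n$. We write $J$ for the sum of these ideals, in either algebra. Then $A/J=L=\KK[y_1^{\pm1}]$.
\smallskip

\noindent\emph{Step} I: \emph{Normalization.} The map $\phi$ sends $y_1$ to a multiple of $y_1^{\pm1}$ in $L$. After composing with a standard isomorphism, it induces the identity on $L$. By Lemma \ref{PI}, $J/J^2$ is a free left $L$-module on the $x_k,y_k$ with $k\ge2$. The image of $P_k$ in it is $Ly_k\oplus Lx_k$. So, modulo $J^2$,
\begin{equation}\label{lin}
\phi(y_k)\equiv f_ky_k+\tilde f_kx_k,\qquad\phi(x_k)\equiv\tilde g_ky_k+g_kx_k,
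\end{equation}
with an invertible matrix of coefficients in $L$. Using standard isomorphisms to exchange $x_k$ and $y_k$ where necessary, we arrange that $f_kg_k\ne0$ for all $k$. The map $\phi^{-1}$ then has the same property.

Apply $\phi$ to $y_1y_k=\be_{1k}y_ky_1$ and $x_ky_1=\ep_1\be_{1k}y_1x_k$, and compare the coefficients of $y_k$ and $x_k$, respectively. This gives
\[
\be'_{1k}=\be_{1k}\quad\text{and}\quad\ep_1'=\ep_1.
\]

\noindent\emph{Step} II: \emph{Weights.} Let $\ga_k\in(\KK^\times)^n$ have $k$-th coordinate $\ep_k$ and all other coordinates $1$. We let it act on both $A$ and $A'$, and claim that
\begin{equation}\label{gam}
\phi\ga_k\phi^{-1}=\ga_k\qquad(1\le k\le n).
\end{equation}
On $A$ we have $\ga_k=\wt(z_k)\wt(z_{k-1})^{-1}$. So $\phi\ga_k\phi^{-1}\in H'$ by Lemma \ref{normal}. If $k\geq2$, this element acts trivially on $A'/P'_k$, so only its $k$-th coordinate can differ from $1$. That coordinate is $\ep_k$, because $f_k\neq0$.

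Next, $\phi\ga_1\phi^{-1}=(\ep_1,c_2,\ldots,c_n)$ for some scalars $c_k$. Fix $j\ge2$. For $k\neq1,j$ choose $m_k\in\{0,1\}$ with $c_k\ep_k^{m_k}\ne1$. The $j$-th coordinate of $h:=\ga_1\prod_{k\ne1,j}\ga_k^{m_k}$ is $1$. The only coordinate of $\phi h\phi^{-1}$ that can equal $1$ is $c_j$. Lemma \ref{euler} gives $c_j=1$, and \eqref{gam} follows.

In particular $\ga_1$ fixes $\phi(x_k)$ and $\phi(y_k)$ for $k\ge2$. So
\begin{equation}\label{d1}
f_k,g_k\in\KK[y_1^{\pm d_1}].
\end{equation}
If $k\geq 2$ and $\ep_k\ne-1$, then $\ga_k$ has two distinct eigenvalues on $P_k/P_k^2$. Hence
\begin{equation}\label{diag}
\phi(y_k)\equiv\nu_ky_k,\qquad\phi(x_k)\equiv\mu_kx_k\pmod{(P'_k)^2},
\end{equation}
where $\mu_k$ and $\nu_k$ are units of $A'/P'_k$. For $k\ge3$ they are scalars, by Lemma \ref{PI} (ii).
\smallskip

\noindent\emph{Step} III: \emph{The equality $E'=E$.} Suppose first that $n=2$. In the order $y_2,y_1,x_1,x_2$, the algebra $A$ is a reversible diagonalized iterated Ore extension in the sense of \cite[\S3]{GY}. Such an algebra is twisted Calabi--Yau. Its Nakayama automorphism multiplies each generator by the product of its commutation scalars in $\gr A$ with the other generators \cite[\S3]{GY}. Here it is $(\ep_1^{-2},\ep_2^{-1})\in H$. It is unique, since all units are scalars, so $\phi$ conjugates it to the Nakayama automorphism of $A'$. Now \eqref{gam} gives $\ep'_2=\ep_2$.

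Let $n\ge3$ and $k\ge2$. If $\ep_k=\ep'_k=-1$ there is nothing to prove. Otherwise, replacing $\phi$ by $\phi^{-1}$ if necessary, we may assume that $\ep_k\neq-1$. By \eqref{d1} and \eqref{diag}, $\phi(y_k)$ and $\phi(x_k)$ are congruent modulo $J^2$ to nonzero multiples of $y_1^py_k$ and $y_1^qx_k$. Here $d_1$ divides $p$ and $q$, and $p=q=0$ if $k\ge3$. Put $\kappa:=\be_{1k}^{-p-q}$. By \eqref{zz}, there is $c\in\KK^\times$ such that, modulo $J^3$,
\[
\phi(z_k)\equiv cy_1^{p+q}(x_ky_k-\kappa y_kx_k),\qquad
\phi(z_{k-1})\equiv cy_1^{p+q}(x_ky_k-\kappa\ep_ky_kx_k).
\]

We claim that $\kappa=1$. This is clear for $k\geq3$. For $k=2$ we have $\phi(z_2)\in(P'_3)^2$, so the image of $\phi(z_2)$ in $J^2/J^3$ has no $z_1$-term. Since
\[
x_2y_2-\kappa y_2x_2=z_2+(1-\kappa)(\ep'_2-1)^{-1}(z_2-z_1),
\]
the claim follows. Thus $y_1^{p+q}$ commutes with $y_k$, and
\[
\phi(z_{k-1})\equiv cy_1^{p+q}\big(z_{k-1}+(\ep'_k-\ep_k)y_kx_k\big)\pmod{J^3}.
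\]
By \eqref{gam}, $\phi(z_{k-1})$ has weight $\ga_1\cdots\ga_{k-1}$, so it commutes with $y_k$. The element $z_{k-1}$ also commutes with $y_k$, whereas $[y_kx_k,y_k]=y_kz_k\notin J^4$. Hence $\ep'_k=\ep_k$.
\smallskip

\noindent\emph{Step} IV: \emph{The matrix $B'$.} Let $p_k$ be the largest exponent of $y_1$ in $f_k$. It is divisible by $d_1$, by \eqref{d1}. For $1<j<k$, apply $\phi$ to $y_jy_k=\be_{jk}y_ky_j$ and compare the coefficients of $y_1^{p_j+p_k}y_jy_k$ in $J^2/J^3$. The result is
\begin{equation}\label{beta}
\be'_{jk}=\be_{jk}\,\be_{1j}^{p_k}\,\be_{1k}^{-p_j}.
\end{equation}
This proves (ii). \qed

\subsection{Proof of Theorem C (iii)}
The ``if'' direction is given by \eqref{std}. Under (1) or (2), the converse is immediate from (ii). Assume (3), and keep the normalizations of \S\ref{7.1}. Put $I=\{3,\ldots,n\}$. We first show that
\begin{equation}\label{const}
\phi(y_k)\equiv\nu_ky_k\pmod{(P'_I)^2}\quad\text{with }\nu_k\in\KK^\times,\quad\text{for all }k\in I.
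\end{equation}
For $\ep_k\neq-1$ this is \eqref{diag}. Otherwise $4\le k<n$, by (3). Let $P:=P'_{k-1}+P'_k+P'_{k+1}$. By Lemma \ref{PI} (ii), $Q:=A'/P$ is a domain whose units are scalars. Modulo $P^2$, write
\[
\phi(y_k)\equiv\alpha_{11}y_k+\alpha_{12}x_k,\qquad\phi(x_k)\equiv\alpha_{21}y_k+\alpha_{22}x_k,
\]
with an invertible matrix $(\alpha_{ij})$ over $Q$.

The element $y_kx_k$ is a linear combination of $z_{k-1}\in P_{k-1}^2$ and $z_k\in P_{k+1}^2$. By Lemma \ref{PI} (i), the image of $\phi(y_kx_k)$ in $P^2/P^3$ therefore has no $y_k^2$-term and no $x_k^2$-term. The elements $y_k$ and $x_k$ normalize $Q$ in $P/P^2$, acting on it by automorphisms. As $Q$ is a domain, each column of $(\alpha_{ij})$ must contain a zero. The two nonzero entries are then units, and hence scalars. They lie on the diagonal, since $f_k\neq0$. This proves \eqref{const}.

In particular $p_k=0$ for $k\geq3$. By \eqref{beta}, $\be'_{jk}=\be_{jk}$ for $3\le j<k$. It remains to treat $\be_{2k}$.

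The quotients $S=A/P_I$ and $S'=A'/P'_I$ are of the form considered in Lemma \ref{lens}, and $\phi$ induces an isomorphism between them. Fix $k\geq3$. In the $S$-bimodule $P_I/P_I^2$ we have $y_kf=h(f)y_k$ for $f\in S$, where $h=(\be_{1k}^{-1},\be_{2k}^{-1})$. Define $h'$ for $S'$ in the same way. By \eqref{const}, $\phi h=h'\phi$ on $S$. By \eqref{gam}, $\phi$ also commutes with $\ga_2$.

Grade $S$ by the joint eigenvalues of $(\ga_2,h)$, and $S'$ by those of $(\ga_2,h')$. Lemma \ref{lens} gives
\[
(\ep_2,(\be'_{2k})^{-1})=(\ep_2,\be_{2k}^{-1})^{\pm1}.
\]
Since $\ep_2\ne\pm1$, the sign is $+$. So $\be'_{2k}=\be_{2k}$, and $(E',B')=(E,B)$. \qed

\subsection{Proof of Theorem C (iv)}
Put $d=d_1\geq3$. Choose $\be\in\KK$ with $\be^2=\ep_1$ and $\be^d=-1$. For even $d$ either square root of $\ep_1$ will do, and for odd $d$ exactly one of them will. Choose $B$ with
\[
\be_{1n}=\be,\qquad\be_{1j}^d=\ep_j,\qquad\be_{jn}=1\qquad(1<j<n),
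\]
and with $\be_{jk}=1$ for $1<j<k<n$. If all $\ep_j$ are roots of unity, so are all entries of $B$. Let $B'$ be obtained from $B$ by replacing $\be_{jn}$ with $\be'_{jn}=\ep_j^{-1}$ for $1<j<n$.

In $A=A_n^{E,B}(\KK)$ put $X:=-(1-\ep_1)^dx_1^d$ and $Y:=y_1^d$. The elements $X$, $Y$ and $z_1$ commute. From
\[
y_1^dx_1^d=\prod_{i=0}^{d-1}\frac{\ep_1^{-i}z_1-1}{\ep_1-1}=\frac{1-z_1^d}{(1-\ep_1)^d}
\]
we get $z_1^d-XY=1$. Define
\[
y':=Yy_n+z_1^{d-2}x_n,\qquad x':=z_1^2y_n+Xx_n.
\]
The elements $x_n$ and $y_n$ commute with $z_1$. They anticommute with $X$ and $Y$, because $\be^d=-1$. Therefore
\[
x'y'+y'x'=(z_1^d-XY)(x_ny_n+y_nx_n)=z_{n-1}.
\]

Let $C$ be the subalgebra generated by the $x_j,y_j$ with $j<n$. Each of the following elements $f$ satisfies $fg=h(g)f$ for $g\in C$, where $h$ is the torus element with the indicated coordinates:
\[
\begin{array}{c|ccccc}
f&y_n&x_n&Y&X&z_1\\\hline
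h_1&\be^{-1}&\ep_1\be&1&1&\ep_1\\
h_j\ (1<j<n)&1&\ep_j&\ep_j&\ep_j^{-1}&1
\end{array}
\]
Since $\be^2=\ep_1$, both summands of $y'$ have $h_1=\be^{-1}$ and $h_j=\ep_j$. Both summands of $x'$ have $h_1=\ep_1\be$ and $h_j=1$. These are the values that \eqref{rel} prescribes for the last two generators of $A'=A_n^{E,B'}(\KK)$.

So there is a homomorphism $A'\to A$ that is the identity on $C$ and sends $x_n\mapsto x'$, $y_n\mapsto y'$. It is surjective, because the matrix
\[
\begin{pmatrix}Y&z_1^{d-2}\\ z_1^2&X\end{pmatrix}
\]
has commuting entries in $C$ and determinant $-1$. It is injective, because $A'$ is a domain of the same finite GK-dimension as $A$.

Finally, suppose that $(E,B')=(E^\tau,B^\tau)$. Then $\tau_1=1$, since $\ep_1^2\neq1$. If $\tau_n=-1$, then \eqref{flip} gives $\be=(\ep_1\be)^{-1}$, that is, $\ep_1^2=1$. If $\tau_n=1$, it gives $\ep_2^{-1}=\be'_{2n}=1$. Both are impossible. \qed

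\end{document}
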